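\documentclass[12pt]{amsart}

\title{Relatively Perfect Factorizations beyond the F-finite Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=2.5cm]{geometry}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}
\newtheorem{con}[defi]{Construction}
\newtheorem{rem}[defi]{Remark}

\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Spec}{\operatorname{Spec}}

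\begin{document}

\begin{abstract}
Fink factored every map of \textit{F}-finite animated $\FF_p$-algebras into a polynomial extension in finitely many variables, a relatively perfect map and a surjection. We prove that a map of arbitrary animated $\FF_p$-algebras has such a factorization if and only if it is relatively \textit{F}-finite, and that the relatively perfect map can always be chosen flat. For a map of Noetherian animated rings whose source has geometrically regular formal fibers, we prove that a factorization through Noetherian rings exists if and only if the cotangent complex is almost perfect. A discrete valuation ring shows that the condition on the formal fibers cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}
\renewcommand{\thedefi}{\Alph{defi}}

Gabber showed that a Noetherian \textit{F}-finite ring is a quotient of a regular ring \cite[Remark 13.6]{Gab04}; see also \cite{BBST}. Blickle and Fink \cite{BF25} proved a version of this for maps between such rings. Fink \cite[Theorem B]{Fin25} then showed that every map $R\to S$ of \textit{F}-finite animated $\FF_p$-algebras can be written as a composite
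\begin{equation}
R\longrightarrow R'=R[x_1,\dots,x_n]\longrightarrow T\longrightarrow S
\tag{$\star$}\label{eq:star}
\end{equation}
in which $R'\to T$ is relatively perfect and $T\to S$ is surjective on $H^0$. We call \eqref{eq:star} a \emph{relatively perfect factorization}, and we call it \emph{Noetherian} if $T$ is Noetherian. In Fink's construction, $T$ inherits coconnectivity from $R$ when $H^0(R)$ is Noetherian, and $T$ is Noetherian when $R$ and $S$ are. The purpose of this article is to decide which maps have these factorizations when the rings are no longer \textit{F}-finite.

The earlier constructions rest on the inverse limit of a tower of relative Frobenius maps. Without a finiteness condition on the Frobenius of the base, this limit need not be relatively perfect. For instance, if $k$ is a field with $[k:k^p]=\infty$, the limit attached to $k[x]\to k$ is $k[[x]]$, whose relative Frobenius over $k[x]$ is not surjective.

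We replace the inverse limit by two constructions. Suppose for simplicity that the rings are discrete and that $S=R[S^p]$. Write each $s\in S$ as $s=\sum r_is_i^p$, and iterate the substitution
\[
X_s\longmapsto \sum r_iX_{s_i}^p
\]
on the polynomial ring $R[X_s: s\in S]$. The colimit is flat and relatively perfect over $R$, and it surjects onto $S$. This needs no hypothesis on $R$, but the result is usually far from Noetherian.

Under suitable finiteness assumptions, completing along the kernel of the map to $S$ gives a Noetherian ring $B$. Completion can destroy relative perfectness, so we pass to the subring
\[
T=\bigcap_{e\ge0}R[B^{p^e}].
\]
The main step of the article is to show that, if $R\to B$ is regular, this intersection is both Noetherian and relatively perfect. For this we prove that a linear system over $T$ which is solvable in $B$ is solvable in $T$.

\subsection*{Outline and Main Results}
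Section \ref{sec:flat} contains the colimit construction and the following consequence (Theorem \ref{thm:flat}).

\begin{thm}\label{thm:A}
A map $R\to S$ of animated $\FF_p$-algebras has a relatively perfect factorization if and only if it is relatively \textit{F}-finite. In that case $T$ can be chosen flat over $R'$. In particular, $T$ is then $m$-coconnective whenever $R$ is, and discrete whenever $R$ is.
\end{thm}

Thus neither the \textit{F}-finiteness of the rings nor the Noetherian hypothesis in \cite[Theorem B(i)]{Fin25} is needed. Over a discrete non-Noetherian base, one no longer has to give up either the discreteness of $T$ or its relative perfectness in the derived sense, as in \cite[Remark 5.9]{Fin25}.

We construct the complete ring $B$ in Section \ref{sec:thickening} and study its subring $T$ in Section \ref{sec:core}. Our main result is proved in Section \ref{sec:noetherian} (Theorem \ref{thm:noetherian}). Recall that a \emph{G-ring} is a Noetherian ring whose local rings have geometrically regular formal fibers. Every excellent ring is a G-ring.

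\begin{thm}\label{thm:B}
Let $R\to S$ be a map of Noetherian animated $\FF_p$-algebras such that $H^0(R)$ is a G-ring. The following are equivalent:
\begin{enumerate}
\item[(i)] The map has a Noetherian relatively perfect factorization.
\item[(ii)] The cotangent complex $L_{S/R}$ is almost perfect.
\item[(iii)] The map is relatively \textit{F}-finite, and $H^0(S\otimes^L_{R,F}R)$ is Noetherian.
\end{enumerate}
If these hold, then for every relatively semiperfect map $R'=R[x_1,\dots,x_n]\to S$ of $R$-algebras, the universal relatively perfect animated $R'$-algebra mapping to $S$ is Noetherian, is flat over $R'$, and surjects onto $S$ on $H^0$.
\end{thm}

Noetherian \textit{F}-finite rings are excellent \cite{Kun76}, and maps between them satisfy (iii). So Theorem \ref{thm:B} contains \cite[Theorem B(ii)]{Fin25}.

As in \cite{BF25}, a ring map is called \emph{$L$-smooth} if its cotangent complex is a finite projective module in degree zero. For discrete rings we obtain the following extension of the main theorem of \cite{BF25} (Corollary \ref{cor:discrete}).

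\begin{cor}\label{cor:C}
Let $R\to S$ be a map of Noetherian $\FF_p$-algebras, where $R$ is a G-ring. Then $S$ is a quotient of a Noetherian $L$-smooth $R$-algebra $T$ if and only if the $S$-modules $\Omega_{S/R}$ and $H^{-1}(L_{S/R})$ are finitely generated. If in addition $S$ is quasi-excellent, then $T$ can be chosen quasi-excellent.
\end{cor}

One would like these criteria to hold over every Noetherian base. In Section \ref{sec:counter} we show that they do not (Theorem \ref{thm:counter}).

\begin{thm}\label{thm:D}
For every prime $p$ there is a discrete valuation ring $R$ of characteristic $p$, with residue field $\FF_p$, such that $R\to\FF_p\to S=\FF_p[[t]]$ satisfies conditions (ii) and (iii) of Theorem \ref{thm:B}, but $S$ is not a quotient of any Noetherian $L$-smooth $R$-algebra.
\end{thm}

Two further lines of work are close to ours. Avramov, Foxby and Herzog \cite{AFH94} factor a local homomorphism with complete target into a flat map with regular closed fiber and a surjection. Their result is local and has no finiteness condition on the flat map. Datta and Olander \cite{DO25}, and independently Carvajal-Rojas and St\"abler (see also \cite{CDOS26}), removed \textit{F}-finiteness from a different theorem of \cite{Fin25}: formally \'etale maps of Noetherian $\FF_p$-algebras are relatively perfect. Theorem \ref{thm:core} below reduces to their result when the ideal $I$ there is zero.

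\subsection*{Notation and Terminology}
We follow the conventions of \cite{Fin25}, including cohomological indexing. Rings are commutative, and they are discrete unless they are called animated. For an animated ring $R$ we write $R_0=H^0(R)$. We say that $R$ is \emph{$m$-coconnective} if $H^k(R)=0$ for $k<m$, and \emph{Noetherian} if $R_0$ is Noetherian and every $H^k(R)$ is a finite $R_0$-module. An animated $R$-algebra $T$ is \emph{flat} if $T_0$ is flat over $R_0$ and $H^k(R)\otimes_{R_0}T_0\to H^k(T)$ is bijective for all $k$. Equivalently, $T\otimes_R^LR_0$ is discrete and flat over $R_0$.

A map $R\to S$ of animated $\FF_p$-algebras has a relative Frobenius $F_{S/R}\colon S\otimes^L_{R,F}R\to S$. The map $R\to S$ is \emph{relatively perfect} if $F_{S/R}$ is an equivalence. It is \emph{relatively semiperfect}, respectively \emph{relatively \textit{F}-finite} \cite{Has15}, if $H^0(F_{S/R})$ is surjective, respectively finite. For discrete rings, $S^{(e)}$ denotes the underived tensor product $S\otimes_{R,F^e}R$, an $R$-algebra through the second factor. In this notation $H^0(F_{S/R})$ is the \emph{discrete relative Frobenius} $S_0^{(1)}\to S_0$, $s\otimes r\mapsto s^pr$.

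A map of Noetherian rings is \emph{regular} if it is flat with geometrically regular fibers. We use the following known results.
\begin{enumerate}
\item[(R1)] A relatively perfect map of animated $\FF_p$-algebras has vanishing cotangent complex \cite[Proposition 3.11]{Fin25}. Hence $L_{T/R}\simeq T^n$ in \eqref{eq:star}.
\item[(R2)] A map of Noetherian $\FF_p$-algebras is regular if and only if its discrete relative Frobenius is faithfully flat \cite{Rad92,And93}, if and only if its cotangent complex is a flat module in degree zero \cite[Suppl\'ement, Th\'eor\`eme 30]{And74a}.
\item[(R3)] Let $A\to A'$ be a local map of Noetherian local rings which is formally smooth for the adic topology defined by the maximal ideal of $A'$. If $A$ is a G-ring, then the map is regular \cite{And74b}.
\item[(R4)] An algebra essentially of finite type over a G-ring is a G-ring \cite[Tag 07PV]{Stacks}.
\end{enumerate}

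\renewcommand{\thedefi}{\thesection.\arabic{defi}}

\section{Flat Relatively Perfect Covers}
\label{sec:flat}

For flat algebras, relative perfectness can be tested in degree zero.

\begin{lem}\label{lem:flat_H0}
Let $R\to T$ be a flat map of animated $\FF_p$-algebras. If the discrete relative Frobenius of $R_0\to T_0$ is bijective, then $T$ is relatively perfect over $R$.
\end{lem}
\begin{proof}
The source and the target of $F_{T/R}$ are flat $R$-algebras. Therefore $H^k(F_{T/R})$ is obtained from $H^0(F_{T/R})$ by tensoring with $H^k(R)$ over $R_0$.
\end{proof}

The next construction will be used twice. Colimits of polynomial rings along substitutions also occur in the usual colimit perfection, and in Gabber's example of an imperfect ring with trivial cotangent complex \cite{Bha}.

\begin{con}\label{con:telescope}
Let $R\to S$ be a map of animated rings. Let $P=R[X_s:s\in S_0]$ be the free $R$-algebra on the set $S_0$, and let $\pi\colon P\to S$ be a map sending $X_s$ to $s$. Suppose we are given polynomials $g_s\in P_0$ with $\pi(g_s)=s$, and let $\varphi\colon P\to P$ be an $R$-algebra map sending $X_s$ to $g_s$.

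The homotopy class of an $R$-algebra map $P\to S$ is determined by the images of the variables in $S_0$. Hence $\pi\varphi\simeq\pi$, and a choice of homotopy gives a map of $R$-algebras
\[
P_\infty=\colim\bigl(P\xrightarrow{\varphi}P\xrightarrow{\varphi}P\xrightarrow{\varphi}\cdots\bigr)\longrightarrow S.
\]
This map is surjective on $H^0$. As a filtered colimit of free algebras, $P_\infty$ is flat over $R$.
\end{con}

\begin{prop}\label{prop:cover}
Let $R\to S$ be a relatively semiperfect map of animated $\FF_p$-algebras. For a suitable choice of the $g_s$, the algebra $P_\infty$ is relatively perfect over $R$.
\end{prop}
\begin{proof}
For each $s\in S_0$, choose a finite expression $s=\sum_i r_is_i^p$ with $r_i\in R_0$ and $s_i\in S_0$, and put $g_s=\sum_ir_iX_{s_i}^p$. By Lemma \ref{lem:flat_H0} we may pass to $H^0$ and assume that $R$ and $P$ are discrete.

Define an $R$-algebra map $\psi\colon P\to P^{(1)}$ by $\psi(X_s)=\sum_iX_{s_i}\otimes r_i$. Then $F_{P/R}\circ\psi=\varphi$. Moreover,
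\[
\psi\bigl(F_{P/R}(X_s\otimes1)\bigr)=\psi(X_s)^p=\sum_iX_{s_i}^p\otimes r_i^p=g_s\otimes1,
\]
so $\psi\circ F_{P/R}=\varphi^{(1)}$. It follows that $F_{P/R}$ induces a bijection from $\colim(P^{(1)},\varphi^{(1)})$ to $\colim(P,\varphi)$. This bijection is the relative Frobenius of $P_\infty$.
\end{proof}

This also determines the smallest possible number of variables in \eqref{eq:star}.

\begin{thm}\label{thm:flat}
Let $R\to S$ be a map of animated $\FF_p$-algebras, and let $n\ge0$. The following are equivalent:
\begin{enumerate}
\item[(a)] The ring $S_0$ is generated by $n$ elements as an algebra over $R_0[S_0^p]$.
\item[(b)] There is a relatively perfect factorization \eqref{eq:star} with $n$ variables.
\item[(c)] There is such a factorization in which $T$ is a sequential colimit of free $R'$-algebras, and hence is flat over $R'$.
\end{enumerate}
\end{thm}
\begin{proof}
Generators as in (a) define a relatively semiperfect map $R[x_1,\dots,x_n]\to S$, and Proposition \ref{prop:cover} applied to this map gives (c). Clearly (c) implies (b). Given (b), we have $T_0=R_0[T_0^p][x_1,\dots,x_n]$, and taking images in $S_0$ gives (a).
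\end{proof}

Since $S_0$ is integral over $R_0[S_0^p]$, condition (a) holds for some $n$ exactly when the map is relatively \textit{F}-finite. In (c) we have $H^k(T)\cong H^k(R)\otimes_{R_0}T_0$ for all $k$. This proves Theorem \ref{thm:A}.

\section{A Complete Noetherian Thickening}
\label{sec:thickening}

All rings in this section and the next are discrete. We first solve the Noetherian factorization problem up to completion. The ring $B$ below plays the role of the completed tensor product in \cite[Section 3]{BF25}; compare also the formal thickenings of \cite[Section 18.2]{Lur18}. We do not assume that $S$ is relatively semiperfect. Over a G-ring this will be a consequence of the hypotheses.

\begin{prop}\label{prop:thickening}
Let $R$ be a G-ring and $S$ a Noetherian $R$-algebra. Assume that $\Omega_{S/R}=0$ and that $H^{-1}(L_{S/R})$ is finitely generated. Then there are a Noetherian $R$-algebra $B$ and an ideal $I\subset B$ such that:
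\begin{enumerate}
\item[(i)] $B$ is $I$-adically complete, and $B/I\cong S$ as $R$-algebras;
\item[(ii)] $\Omega_{B/R}=I\,\Omega_{B/R}$;
\item[(iii)] the map $R\to B$ is regular.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\pi\colon P\to S$ be as in Construction \ref{con:telescope}. Since $\Omega_{S/R}=0$, the conormal sequence shows that $d\colon\ker(\pi)\to\Omega_{P/R}\otimes_PS$ is surjective. Choose $f_s\in\ker(\pi)$ with $df_s\otimes1=dX_s\otimes1$, and put $g_s=X_s-f_s$. The resulting map $\varphi$ induces the zero endomorphism of $\Omega_{P/R}\otimes_PS$. Hence $Q=P_\infty$ satisfies
\begin{equation}\label{eq:LQ}
L_{Q/R}\otimes^L_QS\simeq0.
\end{equation}
Let $J$ be the kernel of $Q\to S$. By \eqref{eq:LQ} we have $L_{S/R}\simeq L_{S/Q}$, so $J/J^2\cong H^{-1}(L_{S/R})$ is generated by the classes of finitely many elements $a_1,\dots,a_m\in J$.

Put $B=\varprojlim_kQ/J^k$ and $I_k=\ker(B\to Q/J^k)$. The ring $B$ is complete for the filtration $(I_k)$, and its associated graded ring $\bigoplus_kJ^k/J^{k+1}$ is generated over $S$ by the classes of the $a_i$. By successive approximation, $I_k$ is generated by the monomials of degree $k$ in the $a_i$. Thus $I=I_1$ is finitely generated and $I_k=I^k$. A ring which is complete along a finitely generated ideal with Noetherian quotient is Noetherian \cite[Tag 05GH]{Stacks}. This proves that $B$ is Noetherian, and it proves (i).

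The module $\Omega_{B/R}\otimes_BS$ depends only on the $R$-algebra $B/I^2=Q/J^2$ and its map to $S$. It is therefore isomorphic to $\Omega_{Q/R}\otimes_QS=0$, which is (ii).

For (iii), we first check that $B$ is formally smooth over $R$ for the $I$-adic topology. Let $C$ be an $R$-algebra, $N\subset C$ an ideal with $N^2=0$, and $u\colon B\to C/N$ an $R$-algebra map which kills $I^k$. Let $\mathfrak c\subset C$ be the preimage of the ideal generated by $u(I)$. Then $\mathfrak c^{2k}=0$, and $C/\mathfrak c$ is an $S$-algebra. For $j\ge0$, the map $C/\mathfrak c^{j+1}N\to C/\mathfrak c^jN$ is a square-zero extension whose kernel $M_j$ is an $S$-module. The obstruction to lifting a map from $Q$ along it lies in
\[
\Ext^1_Q(L_{Q/R},M_j)=\Ext^1_S(L_{Q/R}\otimes^L_QS,M_j)=0.
\]
So the composite $Q\to B\to C/N$ lifts to $C$ in finitely many steps. The lift sends $J$ into $\mathfrak c$. It therefore factors through $Q/J^{2k}=B/I^{2k}$ and gives a continuous lift of $u$.

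Let $\mathfrak n$ be a maximal ideal of $B$, and let $\mathfrak p$ be its preimage in $R$. Since $I\subset\mathfrak n$, the map $R_{\mathfrak p}\to B_{\mathfrak n}$ is formally smooth for the $\mathfrak n$-adic topology. By (R3) it is regular. As this holds for all $\mathfrak n$, we obtain (iii).
\end{proof}

\section{The Relatively Perfect Core}
\label{sec:core}

Throughout this section, $R\to B$ is a regular map of Noetherian $\FF_p$-algebras, and $I\subset B$ is an ideal such that
\[
B\text{ is $I$-adically complete}\qquad\text{and}\qquad\Omega_{B/R}=I\,\Omega_{B/R}.
\]
These assumptions remain true when $I$ is replaced by one of its powers.

\begin{defi}\label{def:core}
For $e\ge0$, let $B_e=R[B^{p^e}]\subset B$. We call $T=\bigcap_{e\ge0}B_e$ the \emph{relatively perfect core} of $B$ over $R$.
\end{defi}

The name will be justified by Theorem \ref{thm:core}. By the next lemma, $T$ is the underived limit of the relative Frobenius tower of $B$. Such towers are studied in \cite{HOR} and \cite[Section 3]{Fin25}.

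We write $F^e_*B_{e+1}$ for $B_{e+1}$ regarded as a $B_1$-module through $c\mapsto c^{p^e}$. In the same way, $F^e_*B_e$ is a $B$-module.

\begin{lem}\label{lem:tower}
\begin{enumerate}
\item[(i)] The map $B^{(e)}\to B$, $b\otimes r\mapsto b^{p^e}r$, is faithfully flat. In particular, it identifies $B^{(e)}$ with $B_e$, and $B_e$ is Noetherian.
\item[(ii)] The map $B\otimes_{B_1}F^e_*B_{e+1}\to F^e_*B_e$, $b\otimes c\mapsto b^{p^e}c$, is bijective.
\item[(iii)] We have $B=B_1+I$.
\end{enumerate}
\end{lem}
\begin{proof}
The map in (i) is the composite of the maps $B^{(i+1)}\to B^{(i)}$ for $0\le i<e$. Each of these is a base change of $F_{B/R}$, which is faithfully flat by (R2).

By (i), we have $B_{e+1}\cong B^{(e+1)}\cong B_1\otimes_{R,F^e}R$, where $c\otimes r$ corresponds to $c^{p^e}r$. Applying $B\otimes_{B_1}-$ gives $B\otimes_{R,F^e}R\cong B_e$. This proves (ii).

For (iii), put $M=B/B_1$ and $\mathfrak b=I\cap B_1$. The $B_1$-module $M$ is flat, because $B_1\to B$ is faithfully flat. Let $\mathfrak p\supset\mathfrak b$ be a prime of $B_1$ with residue field $\kappa$, and let $D=B\otimes_{B_1}\kappa$. The ring $D$ is nonzero and Noetherian, and $D^p\subset\kappa$. Hence $D$ is Artinian local. The ideal $ID$ is nilpotent, since $a^p\in\mathfrak b$ for every $a\in I$. From $\Omega_{D/\kappa}=I\,\Omega_{D/\kappa}$ we therefore get $\Omega_{D/\kappa}=0$.

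The residue field $\ell$ of $D$ now satisfies $\ell^p\subset\kappa$ and $\Omega_{\ell/\kappa}=0$. So a $p$-basis of $\ell$ over $\kappa$ is empty, and $\ell=\kappa$. Then $\mathfrak m_D/\mathfrak m_D^2\cong\Omega_{D/\kappa}\otimes_D\kappa=0$, and so $D=\kappa$. This means that $M\otimes_{B_1}\kappa=0$. By flatness, $M/\mathfrak pM$ embeds into $M\otimes_{B_1}\kappa$, whence $M=\mathfrak pM$. Since $B_1$ is Noetherian, $\mathfrak b$ contains a finite product of such primes. Thus $M=\mathfrak bM$, that is, $B=B_1+\mathfrak bB$.
\end{proof}

For a matrix or a vector $A$ and a power $q$ of $p$, let $A^{[q]}$ be obtained by raising every entry to the $q$-th power. This operation respects sums and products of matrices. Although we are interested in linear equations, the induction below leads to equations in $q$-th powers.

\begin{lem}\label{lem:step}
Let $q=p^e$ with $e\ge0$, let $A$ be an $l\times m$ matrix over $T$, and let $b\in T^l$. Suppose that $x\in B^m$ satisfies $Ax^{[q]}=b$. Then there are a matrix $M$ over $R$ and a vector $z$ over $B$ such that
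\[
Mz^{[p]}\equiv x \pmod I\qquad\text{and}\qquad AM^{[q]}z^{[pq]}=b.
\]
\end{lem}
\begin{proof}
The entries of $A$ and $b$ lie in $B_{e+1}$. Consider the $B_1$-linear map
\[
\alpha\colon B_1^m\longrightarrow(F^e_*B_{e+1})^l,\qquad w\longmapsto Aw^{[q]}.
\]
By Lemma \ref{lem:tower}(ii), its base change to $B$ is the map $\alpha_B\colon B^m\to(F^e_*B_e)^l$ given by the same formula, and $1\otimes b$ corresponds to $b=\alpha_B(x)$. By faithful flatness, $b=\alpha(w)$ for some $w\in B_1^m$, and $\ker(\alpha_B)$ is generated by $\ker(\alpha)$. So we can write
\[
x=w+\sum_jc_jw_j\qquad\text{with }c_j\in B\text{ and }w_j\in\ker(\alpha).
\]
By Lemma \ref{lem:tower}(iii), there are $c_j'\in B_1$ congruent to $c_j$ modulo $I$. The vector $x'=w+\sum_jc_j'w_j$ lies in $B_1^m$, is congruent to $x$ modulo $I$, and satisfies $A(x')^{[q]}=b$. Each entry of $x'$ is a finite $R$-linear combination of $p$-th powers of elements of $B$. Hence $x'=Mz^{[p]}$ for suitable $M$ and $z$.
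\end{proof}

Iterating the lemma produces a sequence of systems in more and more unknowns, whose solutions are compatible only modulo $I$. The limit process familiar from Teichm\"uller representatives makes them exactly compatible.

\begin{prop}\label{prop:approx}
Let $A$ be an $l\times m$ matrix over $T$, let $b\in T^l$, and suppose that $x\in B^m$ satisfies $Ax=b$. Then there are a relatively semiperfect $R$-subalgebra $C\subset B$ and a vector $y\in C^m$ such that $Ay=b$ and $y\equiv x\pmod I$.
\end{prop}
\begin{proof}
Start with $A_0=A$ and $x_0=x$. Lemma \ref{lem:step} inductively provides matrices $M_e$ over $R$, matrices $A_{e+1}=A_eM_e^{[p^e]}$ over $T$, and vectors $x_{e+1}$ over $B$, such that
\[
A_ex_e^{[p^e]}=b\qquad\text{and}\qquad M_ex_{e+1}^{[p]}\equiv x_e\pmod I
\]
for all $e\ge0$. For $0\le e\le n$, define vectors $y_{e,n}$ by descending induction on $e$:
\[
y_{n,n}=x_n,\qquad y_{e,n}=M_e\,y_{e+1,n}^{[p]}.
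\]
For $e<n$ we have $A_ey_{e,n}^{[p^e]}=A_{e+1}y_{e+1,n}^{[p^{e+1}]}$. Hence $Ay_{0,n}=A_nx_n^{[p^n]}=b$ for every $n$.

By construction, $y_{n,n+1}\equiv y_{n,n}\pmod I$. If two elements are congruent modulo $I^k$, their $p$-th powers are congruent modulo $I^{pk}$. It follows that
\[
y_{e,n+1}\equiv y_{e,n}\pmod{I^{p^{n-e}}}.
\]
So the limits $y_e=\lim_ny_{e,n}$ exist, and they satisfy
\[
y_e=M_e\,y_{e+1}^{[p]},\qquad Ay_0=b,\qquad y_0\equiv x\pmod I.
\]
Let $C$ be the $R$-subalgebra generated by the entries of all the $y_e$. The first equation shows that $C=R[C^p]$, and we take $y=y_0$.
\end{proof}

\begin{thm}\label{thm:core}
The relatively perfect core $T$ has the following properties:
\begin{enumerate}
\item[(i)] It is the largest relatively semiperfect $R$-subalgebra of $B$.
\item[(ii)] It is Noetherian, it surjects onto $B/I$, and its $(I\cap T)$-adic completion is $B$.
\item[(iii)] It is flat and relatively perfect over $R$.
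\item[(iv)] The map $T\to B$ is faithfully flat and regular.
\end{enumerate}
\end{thm}
\begin{proof}
If $C\subset B$ is relatively semiperfect, then $C=R[C^{p^e}]\subset B_e$ for all $e$, so $C\subset T$. For $b\in T$, apply Proposition \ref{prop:approx} to the equation $1\cdot x=b$. It shows that $b$ lies in such a subalgebra $C$, and hence in $R[C^p]\subset R[T^p]$. This proves (i).

By (i) and Proposition \ref{prop:approx}, every finite linear system over $T$ which is solvable in $B$ is solvable in $T$. In particular,
\begin{equation}\label{eq:contracted}
\mathfrak aB\cap T=\mathfrak a\qquad\text{for every ideal }\mathfrak a\subset T.
\end{equation}
The ascending chain condition therefore passes from $B$ to $T$.

Next apply Proposition \ref{prop:approx} to the equation $0\cdot x=0$, with $I^k$ in place of $I$. It shows that $T\to B/I^k$ is surjective for all $k$. Put $\mathfrak a=I\cap T$. The case $k=2$ gives $I=\mathfrak aB+I^2$, so $I=\mathfrak aB$ by Nakayama's lemma. By \eqref{eq:contracted}, the surjections $T/\mathfrak a^k\to B/I^k$ are also injective. This proves (ii). As a completion of the Noetherian ring $T$, the ring $B$ is flat over $T$. By \eqref{eq:contracted} it is faithfully flat.

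Since $B$ is flat over $R$ and faithfully flat over $T$, the ring $T$ is flat over $R$. The map $T^{(1)}\to B^{(1)}$ is a base change of $T\to B$, so it is injective. The map $B^{(1)}\to B$ is injective by Lemma \ref{lem:tower}(i). Hence $T^{(1)}\to T$ is injective, and by (i) it is surjective. Lemma \ref{lem:flat_H0} now gives (iii).

Finally, (iii) yields $B\otimes_{T,F}T\cong B\otimes_TT^{(1)}\cong B^{(1)}$, which identifies the discrete relative Frobenius of $B$ over $T$ with that of $B$ over $R$. So $T\to B$ is regular by (R2).
\end{proof}

\begin{ex}\label{ex:power_series}
Let $k$ be a field of characteristic $p$, and take $R=k[x]$, $B=k[[x]]$ and $I=(x)$. Then $B_e$ consists of the power series whose coefficients span a finite-dimensional vector space over $k^{p^e}$. If $[k:k^p]<\infty$, then $T=B$. Otherwise, choose $c_0,c_1,\ldots\in k$ linearly independent over $k^p$. The series $\sum_ic_ix^i$ does not lie in $B_1$, while $\sum_ic_i^{p^i}x^i$ lies in $T$. In particular, the limit $B=\varprojlim_eR/(x^{p^e})$ of the relative Frobenius tower of $k$ over $R$ is not relatively perfect, and $T$ is not complete.
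\end{ex}

\section{Factoring Maps of Noetherian Animated Rings}
\label{sec:noetherian}

To return to animated rings we use standard deformation theory; see \cite[Section 5.1]{CS24}. The maps in the Postnikov tower of an animated ring are square-zero extensions. Moreover, the obstruction to deforming an $A$-algebra $A'$ along a square-zero extension of $A$ lies in a group of the form $\Ext^2_{A'}(L_{A'/A},-)$.

\begin{lem}\label{lem:deformation}
Let $R$ be an animated $\FF_p$-algebra.
\begin{enumerate}
\item[(i)] Let $U$ be a relatively perfect animated $R$-algebra. For every animated $R$-algebra $S$, the map $\Map_R(U,S)\to\Hom_{R_0}(U_0,S_0)$ is an equivalence. The functor $\Hom_{R_0}(U_0,-)$ sends surjections of $R_0$-algebras with nilpotent kernel to bijections.
\item[(ii)] Every flat relatively perfect $R_0$-algebra $T_0$ is the $H^0$ of a flat relatively perfect animated $R$-algebra.
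\end{enumerate}
\end{lem}
\begin{proof}
By (R1) we have $L_{U/R}\simeq0$, so $\Map_R(U,-)$ sends square-zero extensions of $R$-algebras to equivalences. Since $S$ is the limit of its Postnikov tower, both claims in (i) follow.

For (ii), put $R_n=\tau^{\ge-n}R$. Suppose that $T_n$ is an animated $R_n$-algebra with $T_n\otimes^L_{R_n}R_0\simeq T_0$. Then $T_n$ is flat over $R_n$, hence relatively perfect by Lemma \ref{lem:flat_H0}. So $L_{T_n/R_n}\simeq0$, and $T_n$ deforms to an $R_{n+1}$-algebra $T_{n+1}$. By flatness, $H^k(T_n)\cong H^k(R)\otimes_{R_0}T_0$ for all $n\ge-k$, compatibly with the transition maps. Therefore $T=\varprojlim_nT_n$ is flat over $R$ with $H^0(T)=T_0$. It is relatively perfect by Lemma \ref{lem:flat_H0}.
\end{proof}

We first treat the case in which no variables are needed.

\begin{prop}\label{prop:universal}
Let $R\to S$ be a map of animated $\FF_p$-algebras such that $R_0$ is a G-ring and $S_0$ is Noetherian. Assume that $\Omega_{S_0/R_0}=0$ and that $H^{-1}(L_{S_0/R_0})$ is finitely generated. Then there is a factorization $R\to T\to S$ such that:
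\begin{enumerate}
\item[(i)] $T$ is flat and relatively perfect over $R$;
\item[(ii)] $T_0$ is Noetherian, and $T_0\to S_0$ is surjective;
\item[(iii)] the map from $T_0$ to its completion along $\ker(T_0\to S_0)$ is faithfully flat and regular;
\item[(iv)] for every relatively perfect animated $R$-algebra $U$, the map $\Map_R(U,T)\to\Map_R(U,S)$ is an equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
Let $(B,I)$ be given by Proposition \ref{prop:thickening} for $R_0\to S_0$, and let $T_0$ be the relatively perfect core of $B$ over $R_0$. By Theorem \ref{thm:core} and Lemma \ref{lem:deformation}(ii), it lifts to a flat relatively perfect $R$-algebra $T$. By Lemma \ref{lem:deformation}(i), the map $T_0\to B/I=S_0$ lifts to a map $T\to S$. Properties (ii) and (iii) are part of Theorem \ref{thm:core}.

By Lemma \ref{lem:deformation}(i), the map in (iv) is the composite
\[
\Hom_{R_0}(U_0,T_0)\longrightarrow\Hom_{R_0}(U_0,B)=\varprojlim_k\Hom_{R_0}(U_0,B/I^k)\longrightarrow\Hom_{R_0}(U_0,S_0),
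\]
and the second arrow is bijective. The image of a map $U_0\to B$ is relatively semiperfect, so it lies in $T_0$ by Theorem \ref{thm:core}(i). Hence the first arrow is bijective too.
\end{proof}

Property (iv) says that $T$ is the value at $S$ of the right adjoint to the inclusion of relatively perfect animated $R$-algebras into all animated $R$-algebras. In particular, $T$ is independent of all choices and is functorial in $S$. In \cite[Proposition 4.4]{Fin25}, this adjoint is computed on relatively semiperfect algebras under the assumption that $F_*R$ is a perfect $R$-module.

\begin{thm}\label{thm:noetherian}
Let $R\to S$ be a map of animated $\FF_p$-algebras. Assume that $R$ is Noetherian, that $R_0$ is a G-ring, and that $S_0$ is Noetherian. The following are equivalent:
\begin{enumerate}
\item[(a)] The map has a Noetherian relatively perfect factorization.
\item[(b)] The map is relatively \textit{F}-finite, and $S_0^{(1)}=S_0\otimes_{R_0,F}R_0$ is Noetherian.
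\item[(c)] The $S_0$-modules $\Omega_{S_0/R_0}$ and $H^{-1}(L_{S_0/R_0})$ are finitely generated.
\end{enumerate}
If $S$ is Noetherian, they are also equivalent to:
\begin{enumerate}
\item[(d)] The $S$-module $L_{S/R}$ is almost perfect.
\end{enumerate}
Suppose that these conditions hold, and let $R'=R[x_1,\dots,x_n]\to S$ be a map of $R$-algebras with $\Omega_{S_0/R'_0}=0$, for example a relatively semiperfect one. Then in (a) one can take for $T$ the universal relatively perfect animated $R'$-algebra mapping to $S$, and this algebra is flat over $R'$.
\end{thm}
\begin{proof}
We use the following observation twice. If $R_0'=R_0[x_1,\dots,x_n]$ and $C$ is an $R_0'$-algebra, then
\begin{equation}\label{eq:free}
C\otimes_{R_0',F}R_0'\cong C^{(1)}[X_1,\dots,X_n]/(X_1^p-x_1\otimes1,\dots,X_n^p-x_n\otimes1),
\end{equation}
where $C^{(1)}=C\otimes_{R_0,F}R_0$. So the left-hand side is free of rank $p^n$ over $C^{(1)}$.

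(a)$\Rightarrow$(b). The map is relatively \textit{F}-finite by Theorem \ref{thm:flat}. By \eqref{eq:free}, the Noetherian ring $T_0\cong T_0\otimes_{R_0',F}R_0'$ is faithfully flat over $T_0^{(1)}$. Hence $T_0^{(1)}$ is Noetherian, and so is its quotient $S_0^{(1)}$.

(b)$\Rightarrow$(c). By Theorem \ref{thm:flat}, there is a relatively perfect factorization $R_0\to R_0'\to Q\to S_0$ with $Q$ discrete. Let $J$ be the kernel of $Q\to S_0$. The relative Frobenius of $Q$ over $R_0'$ induces an isomorphism $S_0\otimes_{R_0',F}R_0'\cong Q/J^{[p]}$, where $J^{[p]}$ is the ideal generated by the $p$-th powers of the elements of $J$. By \eqref{eq:free}, this ring is Noetherian. Since $J^{[p]}\subset J^2$, the module $J/J^2$ is finitely generated. As $L_{Q/R_0}\simeq Q^n$, the transitivity sequence gives an exact sequence
\[
0\to H^{-1}(L_{S_0/R_0})\to J/J^2\to S_0^n\to\Omega_{S_0/R_0}\to0,
\]
and (c) follows.

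(c)$\Rightarrow$(a). Finitely many differentials $ds_1,\dots,ds_n$ generate $\Omega_{S_0/R_0}$. So there is a map $R'=R[x_1,\dots,x_n]\to S$ with $\Omega_{S_0/R_0'}=0$, and we fix any such map. The exact sequence
\[
H^{-1}(L_{S_0/R_0})\to H^{-1}(L_{S_0/R_0'})\to S_0^n
\]
shows that its middle term is finitely generated. By (R4), $R_0'$ is a G-ring. So Proposition \ref{prop:universal} applies to $R'\to S$. The resulting algebra $T$ is flat over $R$, so every $H^k(T)\cong H^k(R)\otimes_{R_0}T_0$ is finite over the Noetherian ring $T_0$. This proves (a), as well as the last assertion of the theorem.

Now assume that $S$ is Noetherian.

(a)$\Rightarrow$(d). A map of Noetherian animated rings which is surjective on $H^0$ is almost of finite presentation, and so its cotangent complex is almost perfect \cite[Propositions 3.1.5 and 3.2.14]{Lur04}. This applies to $T\to S$. Since $L_{T/R}\simeq T^n$, the transitivity sequence gives (d).

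(d)$\Rightarrow$(c). The complex $L_{S/R}\otimes^L_SS_0$ is almost perfect over $S_0$, so its cohomology modules are finitely generated. The maps
\[
L_{S/R}\otimes_S^LS_0\longrightarrow L_{S_0/R}\longrightarrow L_{S_0/R_0}
\]
have cofibers $L_{S_0/S}$ and $(L_{R_0/R}\otimes^L_{R_0}S_0)[1]$. For every animated ring $A$, the complex $L_{A_0/A}$ lies in degrees $\le-2$ \cite[Corollary 25.3.6.4]{Lur18}. Hence both maps are surjective on $H^0$ and on $H^{-1}$, which gives (c).
\end{proof}

\begin{cor}\label{cor:discrete}
Let $R\to S$ be a map of discrete Noetherian $\FF_p$-algebras, where $R$ is a G-ring. Then $S$ is a quotient of a Noetherian $L$-smooth $R$-algebra $T$ if and only if $\Omega_{S/R}$ and $H^{-1}(L_{S/R})$ are finitely generated. In this case $R\to T$ is regular, and $T$ can be chosen quasi-excellent if $S$ is quasi-excellent.
\end{cor}
\begin{proof}
If $S=T/J$ with $T$ Noetherian and $L$-smooth, then $\Omega_{S/R}$ is a quotient of $\Omega_{T/R}$, and $H^{-1}(L_{S/R})$ embeds into $J/J^2$. So both modules are finitely generated. Moreover, $R\to T$ is regular by (R2). Conversely, if both modules are finitely generated, let $T$ be the universal algebra of Theorem \ref{thm:noetherian}. It is flat over $R$, hence discrete, and it is $L$-smooth by (R1).

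Suppose that $S$ is quasi-excellent, and let $B$ be the completion of this $T$ along the kernel of $T\to S$. By a theorem of Gabber \cite{KS21}, a Noetherian ring which is complete along an ideal with quasi-excellent quotient is quasi-excellent. So $B$ is quasi-excellent. The map $T\to B$ is faithfully flat and regular by Proposition \ref{prop:universal}(iii). Hence $T$ is a G-ring \cite[Theorem 32.2]{Mat86}. For a $T$-algebra $T'$ of finite type, the map $T'\to T'\otimes_TB$ is again faithfully flat and regular. The preimage of the regular locus of $T'$ is therefore the regular locus of $T'\otimes_TB$, which is open. Since $\Spec(T'\otimes_TB)\to\Spec(T')$ is a topological quotient map, the regular locus of $T'$ is open. Thus $T$ is quasi-excellent.
\end{proof}

\begin{rem}
Taking $R$ to be an arbitrary field $k$ of characteristic $p$ gives the following form of Gabber's theorem. A Noetherian $k$-algebra $S$ for which $\Omega_{S/k}$ and $H^{-1}(L_{S/k})$ are finitely generated is a quotient of a geometrically regular Noetherian $k$-algebra.
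\end{rem}

\section{Maps without a Noetherian Factorization}
\label{sec:counter}

Relative \textit{F}-finiteness alone does not give a Noetherian factorization, even for a map of fields.

\begin{ex}
Let $k$ be a field with $[k:k^p]=\infty$, and let $\ell$ be its perfect closure. Then $k\to\ell$ is relatively semiperfect. Since $L_{\ell/\FF_p}\simeq0$, we have $H^{-1}(L_{\ell/k})\cong\Omega_{k/\FF_p}\otimes_k\ell$, which has infinite dimension. So $k\to\ell$ has a flat relatively perfect factorization by Theorem \ref{thm:flat}, but no Noetherian one by Theorem \ref{thm:noetherian}.
\end{ex}

We finally show that the G-ring hypothesis cannot be dropped. Intersecting $\FF_p[[v]]$ with a subfield of $\FF_p((v))$ is a classical source of non-excellent discrete valuation rings, going back to F.~K.~Schmidt; see also \cite{DS18}. We choose the subfield by a diagonal argument, so that every possible lift of one fixed power series is obstructed.

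\begin{con}\label{con:dvr}
Let $V=\FF_p[[v]]$ and $S=\FF_p[[t]]$, and fix $\sigma\in S$ transcendental over $\FF_p(t)$. Let $\lambda$ be the least ordinal of cardinality $2^{\aleph_0}$. Enumerate the elements of $V[[t]]$ which reduce to $\sigma$ modulo $v$ as $(y_\alpha)_{\alpha<\lambda}$. By transfinite recursion we choose $r_\alpha\in vV$ such that $r_\alpha$ and $w_\alpha=y_\alpha(r_\alpha)\in V$ are algebraically independent over the field
\[
E_\alpha=\FF_p(v)(r_\beta,w_\beta:\beta<\alpha)\subset\FF_p((v)).
\]

To see that this is possible, let $G\in E_\alpha[X,Y]$ be nonzero. After multiplying by a power of $v$, we may assume that $G$ has coefficients in $V$ and has nonzero reduction $\overline G$ modulo $v$. The series $G(t,y_\alpha)\in V[[t]]$ reduces to $\overline G(t,\sigma)\ne0$. By the Weierstrass preparation theorem, it has only finitely many zeros in $vV$. As $|E_\alpha|<2^{\aleph_0}=|vV|$, some $r_\alpha\in vV$ is not a zero of $G(t,y_\alpha)$ for any such $G$.

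The family of all $r_\alpha$ and $w_\alpha$ is then algebraically independent over $\FF_p(v)$. Put
\[
K=\FF_p(v)(r_\alpha,w_\alpha^p:\alpha<\lambda)\qquad\text{and}\qquad R=K\cap V.
\]
The ring $R$ is a discrete valuation ring with uniformizer $v$, residue field $\FF_p$ and fraction field $K$. For every $\alpha$ we have
\begin{equation}\label{eq:bad}
r_\alpha\in vR,\qquad w_\alpha^p\in K,\qquad w_\alpha\notin K,
\end{equation}
where the last property follows from algebraic independence. We regard $S$ as an $R$-algebra through $R\to\FF_p\to S$.
\end{con}

\begin{thm}\label{thm:counter}
The map $R\to S$ of Construction \ref{con:dvr} is relatively \textit{F}-finite, the ring $S\otimes_{R,F}R$ is Noetherian, and $L_{S/R}$ is a perfect complex. However, $S$ is not a quotient of any Noetherian $L$-smooth $R$-algebra. In particular, $R\to S$ has no Noetherian relatively perfect factorization.
\end{thm}
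\begin{proof}
The ring $S$ is \textit{F}-finite, and $S\otimes_{R,F}R\cong S[v]/(v^p)$. We have $L_{\FF_p/R}\simeq\FF_p[1]$. We also have $L_{S/\FF_p}\simeq S$, because $S$ is relatively perfect over $\FF_p[t]$. Hence $L_{S/R}$ is perfect.

Suppose that $T$ is a Noetherian $L$-smooth $R$-algebra with a surjection $T\to S$ of $R$-algebras. After localizing at the preimage of $(t)$, we may assume that $T$ is local, with maximal ideal $\mathfrak m$ and residue field $\FF_p$. By (R2), the map $R\to T$ is regular. So $v$ is a nonzerodivisor on $T$, and $T/vT$ is a regular local ring. Its quotient $S$ is regular of dimension one. We can therefore find a regular system of parameters
\[
v,\ z_1,\dots,z_m,\ t
\]
of $T$ such that $v,z_1,\dots,z_m$ generate the kernel of $T\to S$, and $t$ lifts the variable of $S$. The module $\Omega_{T/R}$ is finite free, and $\Omega_{T/R}\otimes_T\FF_p\cong\mathfrak m/(\mathfrak m^2+vT)$. Hence $dz_1,\dots,dz_m,dt$ is a basis of $\Omega_{T/R}$.

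The ring $\overline T=T/(z_1,\dots,z_m)$ embeds into its completion $\FF_p[[v,t]]=V[[t]]$. By continuity, $R\to V[[t]]$ is the inclusion of $R\subset V$ into the constants, and $\overline T\to S$ is reduction modulo $v$. Since $\overline T\to S$ is surjective, $\overline T$ contains $y_\alpha$ for some $\alpha$. Consider
\[
T'=T/(z_1,\dots,z_m,\,t-r_\alpha).
\]
As $r_\alpha\in vR$, the elements $v,z_1,\dots,z_m,t-r_\alpha$ again form a regular system of parameters. So $T'$ is a discrete valuation ring with uniformizer $v$. It embeds into its completion $V[[t]]/(t-r_\alpha)\cong V$, and it contains the image $w_\alpha$ of $y_\alpha$.

On the other hand, $z_1,\dots,z_m,t-r_\alpha$ is a regular sequence whose differentials form a basis of $L_{T/R}\simeq\Omega_{T/R}$. The transitivity sequence gives $L_{T'/R}\simeq0$. So the field $T'[1/v]$ is formally \'etale over $K$, and hence separable over $K$ \cite[Theorem 26.9]{Mat86}. But it contains $w_\alpha$, which contradicts \eqref{eq:bad}.

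For the last assertion, note that $R[x_1,\dots,x_n]$ is regular and so has flat Frobenius. Every relatively perfect animated algebra over it is therefore discrete \cite[Remark 3.5]{Fin25}, and it is $L$-smooth over $R$ by (R1).
\end{proof}

\begin{rem}
Theorem \ref{thm:counter} does not say that the criterion of Theorem \ref{thm:noetherian} fails over every Noetherian ring which is not a G-ring, and we have not determined the exact class of rings over which it holds. The full conclusion of Corollary \ref{cor:discrete}, including quasi-excellence, does characterize G-rings. Indeed, apply it to $R\to\kappa(\mathfrak p)$ for a prime $\mathfrak p$ of $R$. It gives a regular local map from $R_{\mathfrak p}$ to a local G-ring, so $R_{\mathfrak p}$ is a G-ring by \cite[Theorem 32.2]{Mat86}.
\end{rem}

\end{document}
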